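# Well-Moded CLP(H) Programs Have Solved Answers: A Two-Valued Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** CLP(H) is constraint logic programming over hedges. Its solver is incomplete in general, but Dundua, Florido, Kutsia, and Marin proved that a finished derivation from a well-moded goal in a well-moded program either fails or ends in a solved constraint. Their proof maintains a well-moded ordering of the literals throughout the computation. We give a shorter proof in which nothing is reordered. It evaluates the derivation under a single Boolean valuation, read off from the answer. It uses no earlier result about the solver, and it also shows that the answer binds every variable of the goal to a ground expression.

## 1 Introduction

A hedge is a finite sequence of terms whose function symbols take any number of arguments. Variables that range over hedges make programs concise, but an equation containing them can have infinitely many independent solutions (Kutsia 2007). The language CLP(H) of Dundua et al. (2016), which extends CLP(Flex) (Coelho and Florido 2004), therefore has a solver that may leave some constraints unsolved. The main theorem of Dundua et al. (2016, Section 7) says that this never happens in the answers of well-moded programs. The goal of this paper is to prove that theorem more simply.

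Well-modedness goes back to Dembiński and Małuszyński (1985). It asks for an order of the literals in which each variable is produced before it is consumed. The usual way to exploit such a condition is to show that it persists along derivations; see Apt and Luitjes (1995), and Smaus et al. (2001) for versions modulo permutation. The proof of Dundua et al. is of this kind, and we know of no later one. It builds a new order after a substitution, by a nested case analysis, and then after solver steps and resolution steps. It concludes with a classification of all normal forms of the solver.

Our proof needs neither the new orders nor the classification. Take a disjunct of the answer, and let $V$ be the set of variables that it binds to ground expressions. Give an expression the value 1 if all its variables are in $V$, and 0 otherwise. The disjunct is true under this valuation, and truth passes backwards along the derivation to the goal. By well-modedness, the variables of the goal then lie in $V$, and this property passes forwards to the answer. Hence the disjunct consists of ground bindings only.

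The valuation is borrowed. It is the Boolean reading of equations used in groundness analysis (Marriott and Søndergaard 1993; Codish and Demoen 1995; Armstrong et al. 1998). There it describes the instantiation of program variables. Here we apply it to the individual rules of an incomplete solver, to show that the solver cannot get stuck. No result from those papers is needed.

Section 2 fixes the syntax, Section 3 shows the idea on an example, and Section 4 defines the valuation. Sections 5 and 6 recall the solver and the operational semantics. The results are in Section 7, and Section 8 concludes. All proofs are in Appendix A.

## 2 Preliminaries

The definitions are those of Dundua et al. (2016). There are term variables $x,y,z$, hedge variables $\bar x,\bar y$, and function variables $X$. The function symbols $f,g,a,b$ form a finite set $\mathcal F$, and each is either ordered ($f_{\mathsf o}$) or unordered ($f_{\mathsf u}$). A *functor* $F$ is a function symbol or a function variable. *Terms*, *hedges*, and *regular hedge expressions* are given by

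$$
\begin{aligned}
t&::=x\mid F(H),\\
H&::=(h_1,\dots,h_n),\quad n\ge0,\ \text{each } h_i \text{ a term or a hedge variable},\\
\mathsf R&::=\mathtt{eps}\mid \mathsf R\cdot\mathsf R\mid\mathsf R+\mathsf R\mid\mathsf R^*\mid f(\mathsf R).
\end{aligned}
$$

We write $\epsilon$ for the empty hedge, $F$ for the term $F(\epsilon)$, $T$ for a hedge all of whose elements are terms, and $[\![\mathsf R]\!]$ for the language of $\mathsf R$. An *expression* is a term, a hedge, or a functor. It is *ground* if its set of variables $\mathit{var}(e)$ is empty.

A *primitive constraint* is an equation $e_1\doteq e_2$ or a membership constraint $H\ \mathsf{in}\ \mathsf R$. The notation $H_1\doteq H_2$ abbreviates $f_{\mathsf o}(H_1)\doteq f_{\mathsf o}(H_2)$, and we always cancel equal ordered heads in this way as far as possible. We identify $e_1\doteq e_2$ with $e_2\doteq e_1$ (see Remark 1). An *atom* has the form $p(t_1,\dots,t_m)$, and a *literal* is an atom or a primitive constraint. A *goal* is a conjunction of literals. A *program* is a finite set of clauses $A\leftarrow L_1,\dots,L_n$, where $A$ is an atom and the $L_i$ are literals.

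A *constraint in DNF* is a disjunction of conjunctions of primitive constraints, $\mathsf{true}$, and $\mathsf{false}$. Both connectives are associative and commutative. A conjunct of a conjunction $\mathcal K$ is *solved* in $\mathcal K$ if it has one of these forms:

- $x\doteq t$, $\bar x\doteq H$, or $X\doteq F$, where the variable on the left has no other occurrence in $\mathcal K$;
- $x\ \mathsf{in}\ f(\mathsf R)$, $\bar x\ \mathsf{in}\ \mathsf R_1\cdot\mathsf R_2$, or $\bar x\ \mathsf{in}\ \mathsf R^*$, where the variable occurs in no other membership constraint of $\mathcal K$.

A constraint is *solved* if it is $\mathsf{true}$ or a nonempty disjunction of conjunctions all of whose conjuncts are solved. We call a solved equation $v\doteq e$ with $e$ ground a *binding* of $v$.

## 3 Motivating Example

**Example 1.** Let the argument of $p$ be an input. In the sequence
$$x\doteq f(a),\quad p(x),\quad x\doteq f(y)$$
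every variable is produced before it is consumed. While $p(x)$ waits in the goal, the solver may use the last equation to eliminate $x$ from the first. The result is
$$f(y)\doteq f(a),\quad p(x),\quad x\doteq f(y).$$
Now $p(x)$ precedes the literal that produces $x$, so a proof based on orders has to find a new one.

Instead, write $[x]$ and $[y]$ for the truth values of "$x$ is known" and "$y$ is known". Before the step, the equations say that $[x]=1$ and $[x]=[y]$. After it, they say that $[y]=1$ and $[x]=[y]$. These conditions are equivalent, so there is nothing to repair.

## 4 Boolean Semantics

Each argument position of each predicate is declared to be an *input* or an *output*. For an atom $A$, the sets $\mathit{invar}(A)$ and $\mathit{outvar}(A)$ consist of the variables in the respective positions. All variables of a primitive constraint count as outputs.

Let $V$ be a set of variables. The *value* $[e]$ of an expression $e$ under $V$ is 1 if $\mathit{var}(e)\subseteq V$, and 0 otherwise. Thus
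$$[\epsilon]=[f]=1,\qquad [(H_1,H_2)]=[H_1]\,[H_2],\qquad [F(H)]=[F]\,[H].$$
We define when $V$ *satisfies* a formula, written $V\models N$, as follows:

- $V\models e_1\doteq e_2$ iff $[e_1]=[e_2]$.
- $V\models A$ iff $\mathit{invar}(A)\subseteq V$ implies $\mathit{outvar}(A)\subseteq V$.
- $V$ satisfies $\mathsf{true}$ and every membership constraint, and it does not satisfy $\mathsf{false}$.
- $V$ satisfies a conjunction iff it satisfies every conjunct.

A conjunction $N'$ *refines* a conjunction $N$ if every $V$ with $V\models N'$ has the following two properties:

- **(B)** $V\models N$.
- **(F)** If $\mathit{var}(N)\subseteq V$, then $\mathit{var}(N')\subseteq V$.

These are the backward and the forward property of the introduction. It is immediate that refinement is reflexive and transitive, and that it is preserved when the same conjuncts are added to $N$ and $N'$. A conjunction that contains $\mathsf{false}$ refines every conjunction.

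## 5 Solver

### 5.1 Rules

We list all the rules of Dundua et al. (2016) under their original names. Apart from the logical rules for $\lor$, each rule acts on one disjunct. It replaces its left side by its right side, and the possibly empty remainder $\mathcal K$ of the disjunct is conjoined to each alternative. An empty disjunction is $\mathsf{false}$.

A box $\boxed{v\doteq e}$ means that the equation is kept and that the substitution $\{v\mapsto e\}$ is then applied to all unboxed conjuncts of the new disjunct, including $\mathcal K$.

**Logical Rules (Log).**
$$
\begin{array}{lll}
N\land N\leadsto N & \mathsf{false}\land N\leadsto\mathsf{false} & \mathsf{true}\land N\leadsto N\\
N\lor N\leadsto N & \mathsf{false}\lor N\leadsto N & \mathsf{true}\lor N\leadsto\mathsf{true}\\
H\doteq H\leadsto\mathsf{true} & \epsilon\ \mathsf{in}\ \mathsf R\leadsto\mathsf{true}\ \text{ if }\epsilon\in[\![\mathsf R]\!]
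\end{array}
$$

**Failure Rules.** Each of the following rewrites to $\mathsf{false}$.
$$
\begin{array}{lll}
\text{F1} & x\doteq(H_1,F(H),H_2) & x\in\mathit{var}(H)\\
\text{F2} & \bar x\doteq(H_1,t,H_2) & \bar x\in\mathit{var}(H_1,t,H_2)\\
\text{F3} & f(H_1)\doteq g(H_2) & f\ne g\\
\text{F4} & \epsilon\doteq(H_1,t,H_2)\\
\text{F5} & f(H)\ \mathsf{in}\ g(\mathsf R) & f\ne g\\
\text{F6} & \epsilon\ \mathsf{in}\ \mathsf R & \epsilon\notin[\![\mathsf R]\!]\\
\text{F7} & (H_1,t,H_2)\ \mathsf{in}\ \mathtt{eps}
\end{array}
$$

**Decomposition and Deletion Rules.** Here $\mathit{perm}(T)$ is the set of permutations of $T$.
$$
\begin{array}{lll}
\text{D1} & f_{\mathsf u}(H)\doteq f_{\mathsf u}(T)\leadsto\bigvee_{T'\in\mathit{perm}(T)}H\doteq T' & H,T\text{ share no element}\\
\text{D2} & (t_1,H_1)\doteq(t_2,H_2)\leadsto t_1\doteq t_2\land H_1\doteq H_2 & (H_1,H_2)\ne\epsilon\\
\text{Del1} & (\bar x,H_1)\doteq(\bar x,H_2)\leadsto H_1\doteq H_2\\
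\text{Del2} & f_{\mathsf u}(H_1,h,H_2)\doteq f_{\mathsf u}(H_3,h,H_4)\leadsto f_{\mathsf u}(H_1,H_2)\doteq f_{\mathsf u}(H_3,H_4)\\
\text{Del3} & \bar x\doteq(H_1,\bar x,H_2)\leadsto H_1\doteq\epsilon\land H_2\doteq\epsilon & H_1\ne\epsilon
\end{array}
$$

**Variable Elimination Rules.** Rules E1, E2, and E5 rewrite $v\doteq e$ to $\boxed{v\doteq e}$, where the equation is $x\doteq t$, $\bar x\doteq H$, and $X\doteq F$, respectively. They require $v\notin\mathit{var}(e)$ and $v\in\mathit{var}(\mathcal K)$. If $e$ is a variable of the same kind as $v$, they also require $e\in\mathit{var}(\mathcal K)$. The other rules are as follows, with $(T_1,T_2)$ ranging over the splittings of $T$.
$$
\begin{array}{lll}
\text{E3} & (\bar x,H)\doteq T\leadsto\bigvee\ \boxed{\bar x\doteq T_1}\land H\doteq T_2 & \bar x\notin\mathit{var}(T),\ H\ne\epsilon\\
\text{E4} & (\bar x,H_1)\doteq(T,t,H_2)\leadsto\bigvee\ \boxed{\bar x\doteq T_1}\land H_1\doteq(T_2,t,H_2) & \bar x\in\mathit{var}(t)\setminus\mathit{var}(T),\ H_1\ne\epsilon\\
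\text{E6} & X(H_1)\doteq F(H_2)\leadsto\boxed{X\doteq F}\land X(H_1)\doteq F(H_2) & X\ne F,\ (H_1,H_2)\ne\epsilon\\
\text{E7} & X(H_1)\doteq X(H_2)\leadsto\bigvee_{f\in\mathcal F}\boxed{X\doteq f}\land X(H_1)\doteq X(H_2) & H_1\ne H_2
\end{array}
$$

**Membership Rules.** In M2, the pair $(f(\mathsf R_1),\mathsf R_2)$ ranges over the linear form of $\mathsf R$ (Antimirov 1996). This is a finite set whose definition does not matter here.
$$
\begin{array}{lll}
\text{M1} & (\bar x_1,\dots,\bar x_n)\ \mathsf{in}\ \mathtt{eps}\leadsto\bigwedge_i\boxed{\bar x_i\doteq\epsilon} & n>0\\
\text{M2} & (t,H)\ \mathsf{in}\ \mathsf R\leadsto\bigvee\ t\ \mathsf{in}\ f(\mathsf R_1)\land H\ \mathsf{in}\ \mathsf R_2 & H\ne\epsilon,\ \mathsf R\ne\mathtt{eps}\\
\text{M3} & (\bar x,H)\ \mathsf{in}\ f(\mathsf R)\leadsto(\bar x\ \mathsf{in}\ f(\mathsf R)\land H\doteq\epsilon)\lor(\bar x\doteq\epsilon\land H\ \mathsf{in}\ f(\mathsf R)) & H\ne\epsilon\\
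\text{M4} & t\ \mathsf{in}\ \mathsf R^*\leadsto t\ \mathsf{in}\ \mathsf R\\
\text{M5} & t\ \mathsf{in}\ \mathsf R_1\cdot\mathsf R_2\leadsto(t\ \mathsf{in}\ \mathsf R_1\land\epsilon\ \mathsf{in}\ \mathsf R_2)\lor(\epsilon\ \mathsf{in}\ \mathsf R_1\land t\ \mathsf{in}\ \mathsf R_2)\\
\text{M6} & t\ \mathsf{in}\ \mathsf R_1+\mathsf R_2\leadsto t\ \mathsf{in}\ \mathsf R_1\lor t\ \mathsf{in}\ \mathsf R_2\\
\text{M7} & (\bar x,H)\ \mathsf{in}\ \mathsf R_1+\mathsf R_2\leadsto(\bar x,H)\ \mathsf{in}\ \mathsf R_1\lor(\bar x,H)\ \mathsf{in}\ \mathsf R_2\\
\text{M8} & v\ \mathsf{in}\ \mathsf R_1\land v\ \mathsf{in}\ \mathsf R_2\leadsto v\ \mathsf{in}\ \mathsf R & [\![\mathsf R]\!]=[\![\mathsf R_1]\!]\cap[\![\mathsf R_2]\!]\\
\text{M9} & \bar x\ \mathsf{in}\ f(\mathsf R)\leadsto\boxed{\bar x\doteq x}\land x\ \mathsf{in}\ f(\mathsf R) & x\text{ fresh}\\
\text{M10} & X(H)\ \mathsf{in}\ f(\mathsf R)\leadsto\boxed{X\doteq f}\land X(H)\ \mathsf{in}\ f(\mathsf R)\\
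\text{M11} & f_{\mathsf o}(H)\ \mathsf{in}\ f_{\mathsf o}(\mathsf R)\leadsto H\ \mathsf{in}\ \mathsf R\\
\text{M12} & f_{\mathsf u}(T)\ \mathsf{in}\ f_{\mathsf u}(\mathsf R)\leadsto\bigvee_{T'\in\mathit{perm}(T)}T'\ \mathsf{in}\ \mathsf R
\end{array}
$$
In M8, $v$ is a term or hedge variable, and no other rule may be applicable to either conjunct.

### 5.2 The Constraint Solving Algorithm

The algorithm $\mathsf{solve}$ brings its input into DNF by distributivity. It then applies rules until it reaches a *normal form*, that is, a constraint to which no rule applies. Dundua et al. fix priorities among the groups of rules, but our arguments hold for any order of application.

**Lemma 1.** *If $\mathcal C$ is in DNF and $\mathsf{solve}(\mathcal C)=\mathcal D$, then every disjunct of $\mathcal D$ refines a disjunct of $\mathcal C$.*

## 6 Operational Semantics of CLP(H)

A *state* $\langle G\parallel\mathcal C\rangle$ consists of a goal and a constraint in DNF. The empty goal is written $\square$. A *reduction* $S\rightarrowtail S'$ selects any literal $L$ of $G$ and proceeds as follows.

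- If $L$ is a primitive constraint, it is removed from $G$, and $\mathcal C$ is replaced by $\mathsf{solve}(\mathcal C\land L)$. If that is $\mathsf{false}$, the new state is $\langle\square\parallel\mathsf{false}\rangle$.
- If $L=p(t_1,\dots,t_m)$, it is replaced by $t_1\doteq r_1,\dots,t_m\doteq r_m,B$, where $p(r_1,\dots,r_m)\leftarrow B$ is a fresh variant of a program clause. If $p$ has no clause, the new state is $\langle\square\parallel\mathsf{false}\rangle$.

A *derivation* from $G$ is a sequence of reductions starting at $\langle G\parallel\mathsf{true}\rangle$. It is *finished* if its last goal is $\square$. We call the conjunctions $G\land\mathcal K$, where $\mathcal K$ is a disjunct of $\mathcal C$, the *branches* of the state $\langle G\parallel\mathcal C\rangle$.

## 7 Well-Moded Programs

Let $L_1,\dots,L_n$ be literals or the constants $\mathsf{true}$ and $\mathsf{false}$, and let $W_0$ be a set of variables. Put $W_i=W_{i-1}\cup\mathit{outvar}(L_i)$. The sequence is *well-moded from* $W_0$ if the following hold for every $i$:

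1. If $L_i$ is an atom, then $\mathit{invar}(L_i)\subseteq W_{i-1}$.
2. If $L_i$ is an equation, then the variables of one of its sides lie in $W_{i-1}$.
3. If $L_i$ is a membership constraint, then $\mathit{var}(L_i)\subseteq W_{i-1}$.

A conjunction is *well-moded* if some ordering of it is well-moded from $\emptyset$. A constraint in DNF is well-moded if all its disjuncts are. A clause $A\leftarrow L_1,\dots,L_n$ is well-moded if its body is well-moded from $W_0=\mathit{invar}(A)$ and $\mathit{outvar}(A)\subseteq W_n$. A program is well-moded if all its clauses are.

We prove two results: Theorem 1 for constraints, and the main result, Theorem 2, for derivations. Three more lemmas lead to them. The first is the only place where the order of literals is used.

**Lemma 2.** *Let $V\models N$.*

*(a) If $N$ is a well-moded conjunction, then $\mathit{var}(N)\subseteq V$.*

*(b) If $A\leftarrow N$ is a well-moded clause and $\mathit{invar}(A)\subseteq V$, then $\mathit{var}(A)\cup\mathit{var}(N)\subseteq V$.*

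The next lemma extends Lemma 1 from solver steps to reductions.

**Lemma 3.** *If $S\rightarrowtail S'$ is a reduction with respect to a well-moded program, then every branch of $S'$ refines a branch of $S$.*

The last one chooses the valuation. In it, $\mathsf{true}$ counts as the empty conjunction.

**Lemma 4.** *Let $\mathcal K$ be a disjunct of a normal form $\mathcal C\ne\mathsf{false}$. If $\mathcal K$ refines a well-moded conjunction $N$, then $\mathcal K$ consists of bindings, and it binds every variable of $N$.*

**Theorem 1.** *If $\mathcal C$ is a well-moded constraint and $\mathsf{solve}(\mathcal C)=\mathcal D\ne\mathsf{false}$, then $\mathcal D$ is solved.*

The following example shows that the intermediate constraints of a derivation need not be well-moded, even though the answer consists of bindings.

**Example 2.** Let the first position of $\mathit{drop}$ be an input and the second an output. The clause
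$$\mathit{drop}(X(\bar x,\bar y),X(\bar y))\leftarrow\bar x\ \mathsf{in}\ a(\mathtt{eps})^*$$
is well-moded. For an ordered symbol $f$, the goal $\mathit{drop}(f(a,b),z)$ reduces to
$$f(a,b)\doteq X(\bar x,\bar y),\quad z\doteq X(\bar y),\quad\bar x\ \mathsf{in}\ a(\mathtt{eps})^*.$$
Selecting the last two literals first gives a constraint without any binding. Selecting the remaining literal then gives
$$\bigl(X\doteq f\land\bar x\doteq\epsilon\land\bar y\doteq(a,b)\land z\doteq f(a,b)\bigr)\lor\bigl(X\doteq f\land\bar x\doteq a\land\bar y\doteq b\land z\doteq f(b)\bigr).$$

**Theorem 2.** *Let $\langle G\parallel\mathsf{true}\rangle\rightarrowtail\cdots\rightarrowtail\langle\square\parallel\mathcal C\rangle$ be a finished derivation from a well-moded goal $G$ with respect to a well-moded program. If $\mathcal C\ne\mathsf{false}$, then $\mathcal C$ is solved. Moreover, each disjunct of $\mathcal C$ consists of bindings and binds every variable of $G$.*

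**Remark 1.** Dundua et al. describe the last constraint of a finished derivation as $\mathsf{false}$ or *partially solved*, a weakening of solved. We do not assume this. It matters only if one wants to distinguish $v\doteq e$ from $e\doteq v$. Every equation allowed in a partially solved constraint contains a variable in its left side, so the bindings of Theorem 2 are then oriented as $v\doteq e$. Thus the theorem holds under that reading too.

**Remark 2.** The original proof uses the statement that every normal form other than $\mathsf{false}$ is partially solved. As formulated, that statement has exceptions. No rule applies to $\bar x\ \mathsf{in}\ a(\mathtt{eps})^*\land(\bar x,\bar y)\ \mathsf{in}\ b(\mathtt{eps})^*$, yet it is not partially solved, because $\bar x$ occurs in two membership constraints. This constraint is not well-moded, and our proof does not depend on the statement.

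## 8 Conclusion

The theorem on well-moded CLP(H) programs rests on two facts. Each computation step is a refinement in a two-valued semantics, and a primitive constraint with a ground side can be rewritten unless it is a binding. The proof is independent of the selection rule and of the priorities among the solver rules. It does not use the termination of the solver, its correctness over the intended structures, or the results on the KIF fragment. These are separate results of Dundua et al., and we have not reproved them.

## Appendix A Proofs

**Lemma 1.** *If $\mathcal C$ is in DNF and $\mathsf{solve}(\mathcal C)=\mathcal D$, then every disjunct of $\mathcal D$ refines a disjunct of $\mathcal C$.*

*Proof.* By transitivity it suffices to consider one rule application. The logical rules for $\lor$ only delete disjuncts. So let a rule produce a disjunct $N'$ from a disjunct $N$, and let $V\models N'$. Then $N'$ does not contain $\mathsf{false}$. Hence neither does $N$, and the rule is not a failure rule.

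For (B), we must show that $V$ satisfies the equations of $N$. A boxed equation $v\doteq e$ is a conjunct of $N'$, so $[v]=[e]$, and substituting $e$ for $v$ changes the value of no expression. Therefore $V$ satisfies the new disjunct as it stands *before* the substitution. That conjunction still contains every equation of $N$, except the rewritten equation in the following cases.

- $H\doteq H$ is satisfied by every set.
- In D1, we have $[f_{\mathsf u}(H)]=[H]=[T']=[f_{\mathsf u}(T)]$.
- In D2, E3, and E4, the old equation is the side-by-side concatenation of the two new ones. Multiply their values.
- In Del1 and Del2, multiply the values of both new sides by the value of the deleted element.
- In Del3, we have $[H_1]=[H_2]=1$, so $[\bar x]=[(H_1,\bar x,H_2)]$.

For (F), the only rule that introduces a variable is M9, and there $[x]=[\bar x]$ with $\bar x\in\mathit{var}(N)$. ∎

**Lemma 2.** *Let $V\models N$. (a) If $N$ is a well-moded conjunction, then $\mathit{var}(N)\subseteq V$. (b) If $A\leftarrow N$ is a well-moded clause and $\mathit{invar}(A)\subseteq V$, then $\mathit{var}(A)\cup\mathit{var}(N)\subseteq V$.*

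*Proof.* In both cases $N$ has an ordering $L_1,\dots,L_n$ that is well-moded from a set $W_0\subseteq V$. Suppose that $W_{i-1}\subseteq V$. If $L_i$ is an atom, its inputs lie in $V$, and hence so do its outputs. If it is an equation, one side has value 1, and hence so does the other. Otherwise $\mathit{var}(L_i)\subseteq W_{i-1}$. Thus $\mathit{var}(L_i)\subseteq V$ and $W_i\subseteq V$. By induction, $\mathit{var}(N)\subseteq V$. In case (b), also $\mathit{outvar}(A)\subseteq W_n\subseteq V$. ∎

**Lemma 3.** *If $S\rightarrowtail S'$ is a reduction with respect to a well-moded program, then every branch of $S'$ refines a branch of $S$.*

*Proof.* The claim is trivial if $S'=\langle\square\parallel\mathsf{false}\rangle$. If a primitive constraint is selected, then moving it from the goal into each disjunct leaves the branches unchanged, and Lemma 1 applies.

Otherwise an atom $L=p(t_1,\dots,t_m)$ is replaced by $N'=\bigwedge_i t_i\doteq r_i\land B$, where the clause $A\leftarrow B$ with $A=p(r_1,\dots,r_m)$ is well-moded. It suffices to show that $N'$ refines $L$. Let $V\models N'$, so that $[t_i]=[r_i]$ for all $i$. Using Lemma 2(b) for the second implication, we get
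$$\mathit{invar}(L)\subseteq V\ \Longrightarrow\ \mathit{invar}(A)\subseteq V\ \Longrightarrow\ \mathit{var}(A)\cup\mathit{var}(B)\subseteq V\ \Longrightarrow\ \mathit{var}(L)\cup\mathit{var}(N')\subseteq V.$$
This gives both (B) and (F). ∎

**Lemma 4.** *Let $\mathcal K$ be a disjunct of a normal form $\mathcal C\ne\mathsf{false}$. If $\mathcal K$ refines a well-moded conjunction $N$, then $\mathcal K$ consists of bindings, and it binds every variable of $N$.*

*Proof.* Since no logical rule applies, $\mathcal K$ is a conjunction of primitive constraints, empty only if $\mathcal C=\mathsf{true}$. We first check the following claim.

> $(*)$ In $\mathcal K$, no membership constraint is ground, and every equation with a ground side is a binding.

Consider $T\ \mathsf{in}\ \mathsf R$ with $T$ ground. Some rule always applies to it.

- If $T=\epsilon$, then Log or F6 applies.
- If $T\ne\epsilon$ and $\mathsf R=\mathtt{eps}$, then F7 applies.
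- Otherwise, M2 applies if $T$ has at least two elements. If $T$ is a single term, then M4, M5, or M6 applies when $\mathsf R$ is a star, a product, or a sum, and F5, M11, or M12 applies when $\mathsf R=f(\mathsf R')$.

Now consider an equation $H\doteq T$ with $T$ ground that is not a binding. Again some rule applies.

- If $H=\epsilon$, then Log or F4 applies.
- If $H=(\bar x,H')$, then E3 applies when $H'\ne\epsilon$, and E2 applies when $H'=\epsilon$.
- If $H$ begins with a term, then F4 or D2 applies unless both sides are single terms. So let the equation be $t\doteq f(T')$.
  - If $t=x$, then E1 applies.
  - If $t=X(H')$, then E5 applies when $H'=T'=\epsilon$, and E6 applies otherwise.
  - If $t=g(H')$ with $g\ne f$, then F3 applies.
  - If $t=f(H')$, then $f$ is unordered, because equal ordered heads have been cancelled. So Del2 or D1 applies.

Here E1, E2, and E5 are applicable because the equation is not a binding, so that its variable occurs elsewhere in $\mathcal K$. This proves $(*)$.

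Let $V$ be the set of variables that have a binding in $\mathcal K$. Both sides of a binding have value 1. The other conjuncts contain no variable of $V$, so by $(*)$ both sides of every other equation have value 0. Hence $V\models\mathcal K$.

By (B), $V\models N$. By Lemma 2(a), $\mathit{var}(N)\subseteq V$. By (F), $\mathit{var}(\mathcal K)\subseteq V$. But by $(*)$, a conjunct other than a binding would contain a variable, and that variable would lie outside $V$. So every conjunct is a binding. ∎

**Theorem 1.** *If $\mathcal C$ is a well-moded constraint and $\mathsf{solve}(\mathcal C)=\mathcal D\ne\mathsf{false}$, then $\mathcal D$ is solved.*

*Proof.* By Lemma 1, each disjunct of the normal form $\mathcal D$ refines a well-moded conjunction. By Lemma 4, it consists of bindings. ∎

**Theorem 2.** *Let $\langle G\parallel\mathsf{true}\rangle\rightarrowtail\cdots\rightarrowtail\langle\square\parallel\mathcal C\rangle$ be a finished derivation from a well-moded goal $G$ with respect to a well-moded program. If $\mathcal C\ne\mathsf{false}$, then $\mathcal C$ is solved. Moreover, each disjunct of $\mathcal C$ consists of bindings and binds every variable of $G$.*

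*Proof.* The constraint $\mathcal C$ is $\mathsf{true}$ or the result of the last call of $\mathsf{solve}$, so it is a normal form. By Lemma 3 and transitivity, each of its disjuncts refines $G$. By Lemma 4, each disjunct consists of bindings and binds every variable of $G$. In particular, $\mathcal C$ is solved. ∎
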